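\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}

\newcommand{\catO}{\mathbb{O}}
\newcommand{\Fin}{\mathbb{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\op}{^{\mathrm{op}}}

\title{A short proof of coherence for the pita nerve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18M60 (Primary), 18N50 (Secondary)}

\begin{document}

\begin{abstract}
  Batanin, Kock, and Weber attach to each strictly factorisable operadic
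  category its pita nerve, and prove that it is a coherent toplax simplicial
  category. We give a short proof of their theorem from the axioms. Strict
  factorisability is restated as a unique lifting property for chains of
  morphisms, and the main coherence equation then becomes a naturality
  square. Quasibijections are not assumed invertible. The argument also
  makes the pita nerve a normal oplax functor on the whole simplex category,
  with no appeal to supercoherence.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A finite list of numbers can be sorted in exactly one way if equal entries
are forbidden to pass each other. When a map $f$ between finite ordinals is
read as its list of values, this says that
\[
  f=\eta(f)\circ\pi(f)
\]
for a unique order-preserving map $\eta(f)$ and a unique permutation $\pi(f)$
that is increasing on each fibre of $f$. For instance, $f=(2,1,3,1,2)$ has
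$\eta(f)=(1,1,2,2,3)$ and $\pi(f)=(3,1,5,2,4)$.

The operadic categories of Batanin and Markl~\cite{BM1} have abstract fibres
and cardinalities, so one can ask for such a factorisation there too, with
permutations replaced by \emph{quasibijections}, which need not be
invertible. This condition first appeared in their work on Koszul
duality~\cite{BM2}. Batanin, Kock, and Weber~\cite{BKW} named the
factorisation \emph{pita}, and call an operadic category \emph{strictly
factorisable} when the factorisation is unique and is functorial over each
object in a unique way. They construct the \emph{pita nerve}, whose
$n$-simplices are the chains $T_n\to\dots\to T_0$ in which every $T_k\to T_0$
is order-preserving. Its top face operator discards $T_0$ and then sorts the
remaining chain over $T_1$. Sorting twice is different from sorting once, so
one family of simplicial identities holds only up to comparison cells
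$\beta_n$. The main theorem of~\cite{BKW} is that these cells satisfy four
families of equations, recalled in Definition~\ref{def:toplax}.

\smallskip
\noindent\textbf{Theorem A.} (\cite[Theorem~9.5]{BKW};
Theorem~\ref{thm:main} below.) \emph{If $\catO$ is a strictly factorisable
operadic category, then its pita nerve is a toplax simplicial category.}
\smallskip

The proof in~\cite{BKW} develops pasting rules for fibrewise order-preserving
squares (\S4), reflections on slices and a list of identities for $\pi$ and
$\eta$ (\S5), and a filling property for squares (Proposition~6.8). With
these it constructs a reflection on chains of length one, of length two, and
then of any length (Proposition~7.3). The principal coherence equations are
reduced by induction to the lowest degree (Lemma~8.3), where they are checked
by computing the cells.

The proof given here rests on one observation (Lemma~\ref{lem:sort}):
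\begin{quote}
  \emph{Every chain can be sorted in exactly one way along a given
  quasibijection out of its last object.}
\end{quote}
This is the definition of strict factorisability, applied to each level of
the chain. For chains that are already sorted it is \cite[Lemma~7.5]{BKW},
which is there deduced from the construction of the reflection. Our
contribution is to state it for all chains and to prove it first. It then
defines the reflection, and it proves every property of the reflection that
we need, since each of them says that two sortings agree. The coherence
equations follow in all degrees at once, and none of the intermediate results
listed above is used.

The last step is an instance of a known principle: a strict structure,
transported along an adjunction, becomes a lax or oplax one. For lax functors
this goes back to Street~\cite{Street}; for algebras of $2$-monads see
Lack~\cite{Lack}, Hirata~\cite{Hirata}, and \v{S}t\v{e}p\'an~\cite{Stepan}.
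Closest to our setting, Markl and Trnka~\cite[\S2]{MT} derive the coherence
of kernels from a naturality square. We write out the few lines required.
They also give a stronger statement.

\smallskip
\noindent\textbf{Theorem A$'$.} (Theorem~\ref{thm:oplax}.) \emph{The pita
nerve extends to a normal oplax functor $\Delta\op\to\Cat$. If all
quasibijections are invertible, it is a pseudofunctor with values in
groupoids.}
\smallskip

In~\cite{BKW} the passage from toplax objects to oplax functors is only
sketched (Remark~8.2), and the invertible case (Proposition~10.3) relies on
Jardine's supercoherence theorem~\cite{Jardine}. The invertible case is the
one needed in the sequel~\cite{BKW2}, which quotes it for the category of
finite sets in order to prove that the operadic nerve of every operadic
category is coherent.

The paper~\cite{BKW} has a second theorem, on decomposition spaces, which
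plays no part in Theorem~A. We do not reprove it: Warning~\ref{warn} gives a
counterexample to it as stated.

\section{Strictly factorisable operadic categories}

Let $\Fin$ be the category of the sets $\underline n=\{1,\dots,n\}$,
$n\geq0$, and all maps between them. An \emph{operadic
category}~\cite{BM1} is a category $\catO$ with a chosen terminal object in
each connected component (these objects are called \emph{trivial}), a
\emph{cardinality} functor $|{-}|\colon\catO\to\Fin$, and a \emph{fibre}
functor $\catO/R\to\catO$ for each object $R$ and each $i\in|R|$. For
$T\xrightarrow{f}S\xrightarrow{g}R$, the fibre functor provides the
\emph{fibre} $g^{-1}(i)$ and the \emph{fibre map}
$f_i\colon(gf)^{-1}(i)\to g^{-1}(i)$. We shall use the following part of the
axioms.
\begin{enumerate}
  \item[(O1)] Trivial objects have cardinality $\underline1$, and the fibres
  of an identity are trivial.
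  \item[(O2)] Cardinality preserves fibres and fibre maps. (In $\Fin$,
  fibres are preimages, renumbered in increasing order, and fibre maps are
  restrictions.)
  \item[(O3)] If $U$ is trivial, the only fibre of $T\to U$ is $T$.
  \item[(O4)] If $j\in|S|$ lies over $i\in|R|$, then $f^{-1}(j)$ is the
  fibre of $f_i$ at the element corresponding to $j$.
\end{enumerate}

A morphism is \emph{order-preserving} if its cardinality is, and it is a
\emph{quasibijection} if its fibres are trivial. Identities are
quasibijections by (O1). The following standard fact shows that
quasibijections are closed under composition, and under inverses when these
exist.

\begin{lemma}[{cf.~\cite[Lemma~2.1]{BM2}}]\label{lem:qb}
  Let $f\colon T\to S$ be a morphism and $\tau\colon S\to R$ a
  quasibijection. Then $|\tau|$ is bijective, and $f$ is a quasibijection if
  and only if $\tau f$ is.
\end{lemma}

\begin{proof}
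  By (O1) and (O2), each $i\in|R|$ has a single preimage $j\in|S|$. The
  codomain of $f_i$ is trivial. Its only fibre is $(\tau f)^{-1}(i)$ by
  (O3), and is $f^{-1}(j)$ by (O4).
\end{proof}

Given morphisms $\sigma$ and $f$ with the same domain, we say that $\sigma$
is \emph{order-preserving on the fibres of $f$} if
\[
  x\leq y \ \text{ and }\ |f|(x)=|f|(y)
  \qquad\Longrightarrow\qquad |\sigma|(x)\leq|\sigma|(y).
\]
The condition is unchanged if $f$ is replaced by $\tau f$ for a
quasibijection $\tau$. When $\tau f=g\sigma$, it says by (O2) that the fibre
maps $\sigma_i\colon(\tau f)^{-1}(i)\to g^{-1}(i)$ are order-preserving,
which is the formulation in \cite[Definition~4.3]{BKW}.

\begin{definition}[{\cite[Definitions~5.3 and~6.1]{BKW}}]
  An operadic category is \emph{strictly factorisable} if it satisfies the
  following two conditions.
  \begin{enumerate}
    \item[(F1)] Each morphism $f$ has exactly one factorisation
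    $f=\eta(f)\pi(f)$ in which $\eta(f)$ is order-preserving and $\pi(f)$ is
    a quasibijection that is order-preserving on the fibres of $f$.
    \item[(F2)] For each $T\xrightarrow{f}S\xrightarrow{g}R$, exactly one
    morphism $h$, denoted $\eta(f/g)$, satisfies
    \[
      h\,\pi(gf)=\pi(g)f \qquad\text{and}\qquad \eta(g)\,h=\eta(gf).
    \]
  \end{enumerate}
\end{definition}

From now on, $\catO$ is strictly factorisable.

\section{Sorting of chains}

We first recall the categories of chains from \cite[\S7]{BKW}. For
$n$-chains
\[
  T=(T_n\xrightarrow{f_n}\cdots\xrightarrow{f_1}T_0)
  \qquad\text{and}\qquad
  S=(S_n\xrightarrow{g_n}\cdots\xrightarrow{g_1}S_0)
\]
in $\catO$, write $p_k=f_1\cdots f_k\colon T_k\to T_0$ and
$q_k=g_1\cdots g_k\colon S_k\to S_0$, with $p_0$ and $q_0$ the identities.

\begin{definition}
  A \emph{ladder} $\sigma\colon T\to S$ is a family of quasibijections
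  $\sigma_k\colon T_k\to S_k$, $0\leq k\leq n$, such that
  $g_k\sigma_k=\sigma_{k-1}f_k$ for $k\geq1$, and each $\sigma_k$ is
  order-preserving on the fibres of $p_k$. Its \emph{base} is $\sigma_0$.
  A chain $S$ is \emph{locally order-preserving} if every $q_k$ is
  order-preserving. A \emph{sorting} of $T$ is a ladder from $T$ to some
  locally order-preserving chain.
\end{definition}

Since $q_k\sigma_k=\sigma_0p_k$, the map $|\sigma_k|$ takes each fibre of
$|p_k|$ into a fibre of $|q_k|$. Hence ladders compose levelwise. Let $W_n$
be the category of $n$-chains and ladders, and let $P_n\subset W_n$ be the
full subcategory of locally order-preserving chains.

Regard a chain as a simplex in the nerve of $\catO$, with top vertex $T_0$.
A simplicial operator $a$ from degree $n$ to degree $m$ then amounts to a
choice of indices $0\leq k_0\leq\dots\leq k_m\leq n$, and it acts by
\[
  (aT)_j=T_{k_j},\qquad (a\sigma)_j=\sigma_{k_j}.
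\]
The family $a\sigma$ is a ladder, because elements with the same image in
$|T_{k_0}|$ have the same image in $|T_0|$. Thus $W$ is a strict simplicial
category. On $W_n$, the face operator $\delta_i$ omits $T_{n-i}$ and the
degeneracy operator $\gamma_i$ repeats it.

Call $a$ \emph{top-preserving} if $k_0=0$. Such an operator maps $P_n$ into
$P_m$ and does not change the base of a ladder. All faces and degeneracies
are top-preserving, except for the top faces
$\delta_n\colon W_n\to W_{n-1}$.

\begin{lemma}\label{lem:sort}
  For every chain $T$ and every quasibijection $\tau$ with domain $T_0$,
  there is exactly one sorting of $T$ with base $\tau$. In particular, $T$
  and $\tau$ determine its codomain.
\end{lemma}

\begin{proof}
  Let $\sigma\colon T\to S$ be such a sorting. Then $\tau p_k=q_k\sigma_k$
  is a factorisation as in (F1), and the equations
  $g_k\sigma_k=\sigma_{k-1}f_k$ and $q_{k-1}g_k=q_k$ are those of (F2) for
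  the pair $f_k$, $\tau p_{k-1}$. Therefore
  \begin{equation}\label{eq:sort}
    \sigma_k=\pi(\tau p_k),\qquad q_k=\eta(\tau p_k),\qquad
    g_k=\eta(f_k/\tau p_{k-1}),
  \end{equation}
  which proves uniqueness.

  For existence, define $\sigma_k$, $q_k$, $g_k$ by \eqref{eq:sort}. The
  fibres of $|\tau|$ are singletons, so $\tau=\id\circ\tau$ is a
  factorisation as in (F1); thus $\sigma_0=\tau$ and $q_0=\id$. By (F1) and
  the first equation of (F2), $\sigma$ is a ladder. By the second equation,
  $g_1\cdots g_k=q_k$, and this is order-preserving.
\end{proof}

For a chain $T$ and a ladder $\sigma\colon T\to S$, we can now define
\begin{align*}
  u_T\colon T\to rT &\quad\text{to be the sorting of $T$ with base $\id$,}\\
  r\sigma &\quad\text{to be the sorting of $rT$ with base $\sigma_0$.}
\end{align*}
In what follows, juxtaposition denotes composition of functors and
whiskering, and $\circ$ denotes composition of ladders and vertical
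composition of natural transformations.

\begin{proposition}\label{prop:r}
  In each degree, $r\colon W_n\to W_n$ is a functor with values in $P_n$,
  and $u\colon\id\Rightarrow r$ is a natural transformation. Moreover:
  \begin{enumerate}
    \item[\textup{(R1)}] $r$ and $u$ restrict to identities on $P_n$;
    \item[\textup{(R2)}] $ru$ is the identity of $r$;
    \item[\textup{(R3)}] $ar=ra$ and $au=ua$ for every top-preserving
    operator $a$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Let $\sigma\colon T\to S$ and $\rho\colon S\to V$ be ladders. In each row
  below, the two sides are sortings of the same chain with the same base, so
  Lemma~\ref{lem:sort} gives the equality.
  \[
  \renewcommand{\arraystretch}{1.2}
  \begin{array}{l|c|c}
    \text{equality} & \text{chain} & \text{base}\\ \hline
    r\sigma\circ u_T=u_S\circ\sigma & T & \sigma_0\\
    r(\rho\circ\sigma)=r\rho\circ r\sigma & rT & \rho_0\sigma_0\\
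    r(\id_T)=\id_{rT} & rT & \id\\
    u_T=\id_T \quad (T\text{ in }P_n) & T & \id\\
    r\sigma=\sigma \quad (\sigma\text{ in }P_n) & rT=T & \sigma_0\\
    r(u_T)=\id_{rT} & rT & \id\\
    a(u_T)=u_{aT} & aT & \id\\
    a(r\sigma)=r(a\sigma) & arT=raT & \sigma_0
  \end{array}
  \]
  Equal sortings have equal codomains. So the first row shows that $r\sigma$
  ends at $rS$, the fourth that $rT=T$ for $T$ in $P_n$, and the seventh
  that $arT=raT$, each time as needed for the next row.
\end{proof}

\begin{remark}\label{rem:same}
  By (R1) and (R2), $r$ is a reflection onto $P_n$ with unit $u$ and
  identity counit. By \eqref{eq:sort}, the arrows of $rT$ are $\eta(f_1)$
  and the $\eta(f_k/p_{k-1})$ for $k\geq2$, while $(u_T)_k=\pi(p_k)$ and
  $(r\sigma)_k=\pi(\sigma_0\eta(p_k))$. These are the formulae in the proof
  of \cite[Proposition~7.3]{BKW}, so our reflection and unit are equal to
  the ones used there.
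\end{remark}

\section{Toplax simplicial categories}

The following is \cite[Definition~8.1]{BKW} for the $2$-category $\Cat$, with
its four pasting diagrams written as equations, in the same order.

\begin{definition}\label{def:toplax}
  A \emph{toplax simplicial category} consists of categories $X_n$ for
  $n\geq0$, face and degeneracy functors $d_i$ and $s_i$, and natural
  transformations
  \[
    \beta_n\colon d_{n+1}d_{n+1}\Longrightarrow d_{n+1}d_{n+2}
    \colon X_{n+2}\to X_n .
  \]
  All simplicial identities are required to hold, except
  $d_{n+1}d_{n+1}=d_{n+1}d_{n+2}$ on $X_{n+2}$. In addition, for
  $0\leq i\leq n$,
  \begin{align}
    (d_{n+1}\beta_{n+1})\circ(\beta_nd_{n+2})
      &=(\beta_nd_{n+3})\circ(\beta_nd_{n+1}), \tag{T1}\label{T1}\\
    \beta_ns_{n+1}&=\id, \tag{T2}\label{T2}\\
    d_i\beta_{n+1}&=\beta_nd_i, \tag{T3}\label{T3}\\
    \beta_{n+1}s_i&=s_i\beta_n. \tag{T4}\label{T4}
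  \end{align}
\end{definition}

\section{Coherence of the pita nerve}

Write $\partial$ for the top face operator of $W$ in any degree. The
simplicial identities of $W$ include the following, as operators on $W_m$:
\begin{equation}\label{eq:simp}
\begin{aligned}
  \partial\delta_i&=\delta_i\partial\quad(i<m-1), &\qquad
  \partial\delta_{m-1}&=\partial\partial,\\
  \partial\gamma_i&=\gamma_i\partial\quad(i<m), &
  \partial\gamma_m&=\id .
\end{aligned}
\end{equation}

\begin{definition}[{\cite[\S9]{BKW}}]
  The \emph{pita nerve} $P$ of $\catO$ consists of the categories $P_n$,
  together with the restrictions to them of
  \[
    d_i=r\delta_i,\qquad s_i=r\gamma_i,\qquad
    \beta_n=r\partial u\partial\colon
    r\partial\partial\Longrightarrow r\partial r\partial .
  \]
\end{definition}

By (R1), the factor $r$ in $d_i$ and $s_i$ can be dropped except for the top
faces. On $P_{n+2}$, the source of $\beta_n$ is therefore
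$r\partial\partial=r\partial\delta_{n+1}=d_{n+1}d_{n+1}$, and its target is
$d_{n+1}d_{n+2}$. By Remark~\ref{rem:same}, these are exactly the operators
and cells of~\cite{BKW}.

\begin{theorem}\label{thm:main}
  The pita nerve of any strictly factorisable operadic category is a toplax
  simplicial category.
\end{theorem}

\begin{proof}
  \emph{The simplicial identities.} On $P$ we have $r=\id$. We also have
  $(ra)(rb)=rab$ on $P$ as soon as one of the operators $a$, $b$ is
  top-preserving: if $b$ is, then $rb=b$ on $P$, and if $a$ is, then
  $rar=rra=ra$. So $P$ inherits from $W$ every simplicial identity in which
  neither side is a composite of two top faces. These are the identities
  required.

  \emph{Equation \eqref{T2}.} On $P_{n+1}$ we have
  $\beta_ns_{n+1}=r\partial u\partial\gamma_{n+1}=r\partial u$, which is an
  identity by (R1).

  \emph{Equations \eqref{T3} and \eqref{T4}.} As $i\leq n$, the operators
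  $\delta_i$ and $\gamma_i$ are top-preserving in all the degrees involved.
  They commute with $r$ and $u$ by (R3), and with $\partial$ by
  \eqref{eq:simp}. Hence they commute with $r\partial u\partial$.

  \emph{Equation \eqref{T1}.} By \eqref{eq:simp} and (R3), the four cells on
  $P_{n+3}$ are
  \begin{align*}
    \beta_nd_{n+1}&=r\partial u\delta_{n+1}\partial
      =r\partial\delta_{n+1}u\partial
      =r\partial\,(\partial u)\,\partial,
    & \beta_nd_{n+3}&=r\partial\,(u\partial r)\,\partial,\\
    \beta_nd_{n+2}&=r\partial u\partial\delta_{n+2}
      =r\partial\,(u\partial)\,\partial,
    & d_{n+1}\beta_{n+1}&=r\partial\,(r\partial u)\,\partial .
  \end{align*}
  For any simplicial operator $b$, naturality of $u$ with respect to the
  ladders $b(u_T)$ says that the square
  \begin{equation}\label{eq:nat}
  \begin{tikzcd}[column sep=large]
    b \ar[r, Rightarrow, "bu"] \ar[d, Rightarrow, "ub"'] &
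    br \ar[d, Rightarrow, "ubr"]\\
    rb \ar[r, Rightarrow, "rbu"'] & rbr
  \end{tikzcd}
  \end{equation}
  commutes. Take $b=\partial$, and whisker with $r\partial$ on the left and
  $\partial$ on the right. The result is \eqref{T1}.
\end{proof}

\section{Oplax functoriality}

The same square handles all simplicial operators at once. For composable
operators $a$ and $b$, define on the categories $P_n$
\[
  P(a)=ra,\qquad
  \phi_{a,b}=raub\colon P(ab)\Longrightarrow P(a)P(b).
\]
This extends the structure of the pita nerve, with
$\beta_n=\phi_{\delta_{n+1},\delta_{n+2}}$.

\begin{theorem}\label{thm:oplax}
  These data form a normal oplax functor $\Delta\op\to\Cat$, and
  $\phi_{a,b}$ is an identity whenever $a$ or $b$ is top-preserving. If all
  quasibijections of $\catO$ are invertible, it is a pseudofunctor with
  values in groupoids.
\end{theorem}

\begin{proof}
  By (R1), $P(\id)=\id$. If $b$ is top-preserving, then $ub$ is an identity
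  on $P$ by (R1). If $a$ is top-preserving, then $rau=rua$ is an identity by
  (R3) and (R2). In both cases $\phi_{a,b}$ is an identity, and this
  includes the unit axioms. The remaining axiom,
  \[
    (\phi_{a,b}P(c))\circ\phi_{ab,c}=(P(a)\phi_{b,c})\circ\phi_{a,bc},
  \]
  is \eqref{eq:nat} whiskered with $ra$ on the left and $c$ on the right.

  Suppose that quasibijections are invertible, and let $\sigma\colon T\to S$
  be a ladder. Each $\sigma_k^{-1}$ is a quasibijection by
  Lemma~\ref{lem:qb}. It is order-preserving on the fibres of $q_k$, since
  $|\sigma_k|$ restricts to order-preserving bijections from the fibres of
  $|p_k|$ to those of $|q_k|$. So each $P_n$ is a groupoid, and each
  $\phi_{a,b}$ is invertible.
\end{proof}

\begin{warning}\label{warn}
  In the invertible case, \cite[Theorem~10.4]{BKW} asserts further that $P$
  is a decomposition space in the sense of~\cite{GKT}. This requires the
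  square
  \[
  \begin{tikzcd}
    P_3 \ar[r, "d_1"] \ar[d, "d_3"'] & P_2 \ar[d, "d_2"]\\
    P_2 \ar[r, "d_1"'] & P_1
  \end{tikzcd}
  \]
  to be a homotopy pullback. That fails for the operadic category of
  non-empty finite ordinals and surjections, which satisfies the hypotheses:
  its quasibijections are the permutations, (F1) is the sorting of lists,
  and (F2) holds because $\pi(gf)$ is invertible.

  Indeed, by Lemma~\ref{lem:sort} the horizontal functors are discrete
  opfibrations of groupoids, so their homotopy fibres are their strict
  fibres, and these are sets. Consider
  $x=(\underline2\xrightarrow{\id}\underline2\to\underline1)$ in $P_2$. Every
  chain ending in $\underline1$ is locally order-preserving, so the fibre
  over $x$ consists of all factorisations $\id_{\underline2}=eh$ into
  surjections. There are two, as $e=h$ can be the identity or the
  transposition. In the fibre over
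  $d_2x=(\underline2\xrightarrow{\id}\underline2)$, the map $e$ must be
  order-preserving, which leaves only one.

  The discrepancy arises because morphisms in the first fibre must preserve
  order on the fibres over $T_0$, whereas \cite[Lemma~10.5]{BKW} asks this
  only over $T_1$. The coherence theorems are unaffected.
\end{warning}

\end{document}
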